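\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thrm]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[On bounded sets and uniform homeomorphisms]{On bounded sets and uniform homeomorphisms of function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of a Tychonoff space $X$ is \textit{bounded} if all continuous real-valued functions on $X$ are bounded on it.
Arhangel'skii proved that the supports of a continuous linear surjection between $C_p$-spaces carry bounded sets to bounded sets.
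For this reason the linear topological structure of $C_p(X)$ decides whether $X$ is hemicompact, a $k_\omega$-space, an $\aleph_0$-space or a $\mu$-space.
G\'orak, Krupski and Marciszewski asked in [Fund. Math., 246 (2019)] whether Arhangel'skii's theorem extends to uniformly continuous maps.
We show that it does not, and that none of the four properties is preserved by uniform homeomorphisms of function spaces.
In particular, $C_p(\NN\times(\omega+1))$ is uniformly homeomorphic to $C_p(X)$ for a countable space $X$ with no infinite compact subsets.
\end{abstract}

\maketitle

\section{Introduction}
All spaces considered below are Tychonoff, and $C_p(X)$ is the set of continuous functions $X\to\RR$ with the topology inherited from $\RR^X$.
A set $A\subseteq X$ is \textit{bounded} if $f(A)$ is bounded in $\RR$ whenever $f\in C_p(X)$.
If all closed bounded subsets of $X$ are compact, then $X$ is a \textit{$\mu$-space}.
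We call $X$ \textit{hemicompact} if there are countably many compact subsets of $X$ such that each compact subset of $X$ lies in one of them.
A hemicompact $k$-space is a \textit{$k_\omega$-space}.
Following Michael \cite{Mi}, we call $X$ an \textit{$\aleph_0$-space} if it has a countable family $\mathscr{N}$ of subsets such that, for $C$ compact and $U\supseteq C$ open, some $N\in\mathscr{N}$ satisfies $C\subseteq N\subseteq U$.

In 1982 Arhangel'skii \cite{Ar} proved that if $\varphi:C_p(X)\to C_p(Y)$ is a continuous linear surjection and $A\subseteq Y$ is bounded, then the union of the supports of the functionals $f\mapsto\varphi(f)(y)$, $y\in A$, is bounded in $X$.
This is one of the basic tools in the linear theory of function spaces.
It implies that linear homeomorphisms of $C_p$-spaces preserve the class of $\mu$-spaces and that, within this class, they are also homeomorphisms for the compact-open topology.
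That topology recognizes hemicompact spaces, $k_\omega$-spaces and $\aleph_0$-spaces, so these three classes are preserved as well (see \cite{MN} and \cite{Tk} for this circle of results).

A general problem is to determine which properties of $X$ depend only on the uniform structure of $C_p(X)$ (cf. \cite[Problem 1.1]{LV}).
Compactness and pseudocompactness do, by a theorem of Uspenski\u{\i} \cite{U}.
So does the covering dimension, as Gul'ko \cite{G2} proved by introducing supports for uniformly continuous maps.
Having in mind the consequences of Arhangel'skii's theorem, G\'orak, Krupski and Marciszewski asked whether it remains true for Gul'ko's supports, at least when $A$ is a convergent sequence \cite[Questions 3.6 and 3.7]{GKM}.

We answer both questions in the negative. Our main result says more: the consequences listed above fail too, so that no other notion of support can rescue them.

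\begin{thrm}\label{main}
Let $\mathscr{P}$ be one of the following classes: hemicompact spaces, $k_\omega$-spaces, $\aleph_0$-spaces, $\mu$-spaces.
There are spaces $X\in\mathscr{P}$ and $Y\notin\mathscr{P}$ such that $C_p(X)$ and $C_p(Y)$ are uniformly homeomorphic.
For the first three classes both spaces can be taken countable, and for the first two one of them can in addition be taken metrizable.
\end{thrm}

Uniform notions always refer to the product uniformity of $\RR^X$.
Thus a map $\varphi:C_p(X)\to C_p(Y)$ is \textit{uniformly continuous} if, given $y\in Y$ and $\eps>0$, one can find a finite set $F\subseteq X$ and $\delta>0$ such that $|\varphi(f)(y)-\varphi(g)(y)|<\eps$ as soon as $|f-g|<\delta$ on $F$.
A \textit{uniform homeomorphism} is a bijection which is uniformly continuous in both directions.
If there is one between $C_p(X)$ and $C_p(Y)$, then $X$ and $Y$ are \textit{$u$-equivalent}.

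We derive Theorem \ref{main} from two independent results. Both produce spaces in which every bounded set is finite.
Let $D$ be the space $\NN\cup\{\infty\}$, where the points of $\NN=\{1,2,\ldots\}$ are isolated and the neighborhoods of $\infty$ are the complements of subsets of $\NN$ of asymptotic density zero.
The \textit{metric fan} is the space $(\NN\times\NN)\cup\{\infty\}$, where the points of $\NN\times\NN$ are isolated and the sets $\{\infty\}\cup\{(n,i):i>m\}$ form a base at $\infty$.

\begin{thrm}\label{density}
\leavevmode
\begin{enumerate}[(a)]
\item The space $D$, which has no infinite bounded subsets, is $u$-equivalent to $\NN\times(\omega+1)$.
\item The metric fan is $u$-equivalent to a countable space with no infinite bounded subsets.
\end{enumerate}
\end{thrm}

\begin{thrm}\label{absorption}
Suppose that a space $Y$ admits a continuous map into a countable space such that every bounded subset of $Y$ meets each fiber in a finite set.
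Then there is a space $X$ with no infinite bounded subsets which is $u$-equivalent to the topological sum $X\oplus Y$.
In particular, this applies to every countable space $Y$, and in this case $X$ is countable too.
\end{thrm}

The closest earlier result is that of Dobrowolski, Marciszewski and Mogilski \cite{DMM}: all spaces $C_p(X)$ of type $F_{\sigma\delta}$, with $X$ countable and nondiscrete, are homeomorphic.
It gives the topological version of Theorem \ref{density}.
It does not give uniform homeomorphisms; for instance, it applies to $D$ and $\omega+1$, which are not $u$-equivalent by Uspenski\u{\i}'s theorem.
The first example separating uniform from linear homeomorphisms of $C_p$-spaces was found by Gul'ko \cite{G1}, and his method was developed further in \cite{GKM}.
From it we take the idea that large constants can be removed by a nonlinear rescaling.
The other ingredient of Theorem \ref{density} is the recovery of a sparse vector from a few of its moments, familiar from compressed sensing (see \cite[Section 2.2]{FR}).
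For Theorem \ref{absorption} we replace points by finite sets and average over these sets.
Arithmetic means would do for bounded functions only (compare the discussion of the space $D$ in \cite{MS}), so we use a robust mean of the kind introduced by Huber \cite{Hu}.

\section{Results}

We begin with a construction in $\RR^N$, which we equip with the maximum norm.
Fix a \textit{submeasure} $\nu$ on $\{1,\ldots,N\}$, that is, a monotone and subadditive real function on the subsets of this set with $\nu(\emptyset)=0$.
For $\eps>0$ put
$$\Sigma(\eps)=\{x\in\RR^N:\nu(\{i:x_i\neq0\})\leq\eps\}.$$
This set is the union of the coordinate subspaces $\RR^B$ with $\nu(B)\leq\eps$, and
\begin{equation}\label{sum}
\Sigma(\eps)\pm\Sigma(\eps')\subseteq\Sigma(\eps+\eps').
\end{equation}
Let $d_\eps(x)$ be the distance from $x$ to $\Sigma(\eps)$. For $t\geq0$ we have
\begin{equation}\label{distance}
d_\eps(x)\leq t\quad\mbox{if and only if}\quad\nu(\{i:|x_i|>t\})\leq\eps.
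\end{equation}

For $0\leq m\leq N$ we identify $\RR^m$ with the span of the first $m$ unit vectors of $\RR^N$, and we write $P_m$ for the coordinate projection onto it.
Define linear maps $A_m:\RR^N\to\RR^m$ by
$$A_mx=\Big(\sum_{i=1}^N i^{\,j-1}x_i\Big)_{j=1}^m.$$
Then $A_l=P_lA_m$ for $l\leq m$.
Since Vandermonde matrices are invertible, $A_m$ is injective on $\RR^B$ if $|B|\leq m$, and it maps $\RR^B$ onto $\RR^m$ if $|B|=m$.

\begin{lemma}\label{decoder}
Let $\eps>0$ and let $m=\max\{|B|:\nu(B)\leq2\eps\}$. There is a Lipschitz map $\Delta:\RR^m\to\Sigma(3\eps)$ such that
$$A_m\Delta(y)=y\ \mbox{ for }y\in\RR^m\qquad\mbox{and}\qquad\Delta(A_mx)=x\ \mbox{ for }x\in\Sigma(\eps).$$
\end{lemma}

\begin{proof}
The formula
$$R(x)_i=\sgn(x_i)\max\{|x_i|-d_\eps(x),0\}$$
defines a $2$-Lipschitz map, which retracts $\RR^N$ onto $\Sigma(\eps)$ by \eqref{distance}.
(It is the formula of the usual retraction of $\ell_\infty$ onto $c_0$; see \cite[Chapter 1]{BL}.)

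The map $A_m$ is injective on each of the finitely many subspaces that make up $\Sigma(2\eps)$.
Hence there is $c>0$ with $\|A_mz\|\geq c\|z\|$ for all $z\in\Sigma(2\eps)$.
By \eqref{sum}, the restriction of $A_m$ to $\Sigma(\eps)$ is injective and has a Lipschitz inverse.
Extend this inverse, coordinate by coordinate, to a Lipschitz map $\RR^m\to\RR^N$ and compose the extension with $R$.
The result is a Lipschitz map $\Gamma:\RR^m\to\Sigma(\eps)$ with $\Gamma(A_mx)=x$ for $x\in\Sigma(\eps)$.

Choose $B$ with $|B|=m$ and $\nu(B)\leq2\eps$, and let $\Lambda:\RR^m\to\RR^B$ be the inverse of the restriction of $A_m$ to $\RR^B$. Put
$$\Delta(y)=\Gamma(y)+\Lambda\big(y-A_m\Gamma(y)\big).$$
The values of $\Delta$ lie in $\Sigma(3\eps)$ by \eqref{sum}, and $A_m\Delta(y)=y$.
If $y=A_mx$ with $x\in\Sigma(\eps)$, then the first summand equals $x$ and the second one vanishes.
\end{proof}

From now on we write
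$$\eps_k=8^{-k}\quad(k\geq0),\qquad m_k=\max\{|B|:\nu(B)\leq2\eps_k\}\quad(k\geq1).$$
The sequence $(m_k)$ is nonincreasing. After a bi-Lipschitz change of coordinates, the sets $\Sigma(\eps_k)$ are interlaced with the linear spaces $\RR^{m_k}$:

\begin{lemma}\label{flat}
For every $r\in\NN$ there is a bi-Lipschitz bijection $\Phi:\RR^N\to\RR^N$ such that
$$\Sigma(\eps_{k+1})\subseteq\Phi^{-1}(\RR^{m_k})\subseteq\Sigma(\eps_{k-1})\qquad\mbox{for }k=1,\ldots,r.$$
\end{lemma}

\begin{proof}
Put $l_0=N$, $l_{r+1}=0$ and $l_k=m_k$ for $1\leq k\leq r$.
Let $\Delta_0=A_N^{-1}$ and, for $1\leq k\leq r$, let $\Delta_k:\RR^{l_k}\to\Sigma(3\eps_k)$ be given by Lemma \ref{decoder} for $\eps=\eps_k$.
For $0\leq k\leq r$, the map $\Delta_k$ is a Lipschitz right inverse of $A_{l_k}$, and $\Delta_k(0)=0$.
Every $y\in\RR^N$ is the sum of its blocks
$$y^k=(P_{l_k}-P_{l_{k+1}})y\in\RR^{l_k},\qquad0\leq k\leq r.$$
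Define a Lipschitz map $\Psi:\RR^N\to\RR^N$ by
$$\Psi(y)=\sum_{k=0}^r\Delta_k(y^k).$$

We construct its inverse. Given $x\in\RR^N$, put $z_{r+1}=x$ and, for $k=r,r-1,\ldots,0$,
$$u_k=A_{l_k}z_{k+1},\qquad z_k=z_{k+1}-\Delta_k(u_k).$$
The map $\Phi(x)=u_0+\dots+u_r$ is Lipschitz.
We have $A_{l_k}z_k=0$ for $0\leq k\leq r+1$.
This gives $z_0=0$, and also $P_{l_{k+1}}u_k=A_{l_{k+1}}z_{k+1}=0$, so $u_k$ is the $k$-th block of $\Phi(x)$. Therefore
$$\Psi(\Phi(x))=\sum_{k=0}^r(z_{k+1}-z_k)=x.$$
Now let $x=\Psi(y)$. If $j<k$, then $l_k\leq l_{j+1}$, whence
$$A_{l_k}\Delta_j(y^j)=P_{l_k}A_{l_j}\Delta_j(y^j)=P_{l_k}y^j=0.$$
By downward induction on $k$ it follows that $z_{k+1}=\sum_{j\leq k}\Delta_j(y^j)$ and $u_k=y^k$.
Thus $\Phi(\Psi(y))=y$, and we have shown that $\Psi=\Phi^{-1}$.

Fix $1\leq k\leq r$. If $y\in\RR^{m_k}$, then $y^j=0$ for $j<k$.
Since $\sum_{j\geq k}3\eps_j=\frac{24}{7}\eps_k<\eps_{k-1}$, we obtain $\Psi(y)\in\Sigma(\eps_{k-1})$ from \eqref{sum}.
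This proves the second inclusion.

For the first one, let $x\in\Sigma(\eps_{k+1})$.
Since $\eps_{k+1}+\sum_{j>k}3\eps_j=(\frac18+\frac37)\eps_k<\eps_k$, we have
$$z_{k+1}=x-\sum_{j=k+1}^r\Delta_j(u_j)\in\Sigma(\eps_k).$$
Hence $\Delta_k(u_k)=z_{k+1}$, that is, $z_k=0$. Consequently $u_j=0$ for all $j<k$, and $\Phi(x)\in\RR^{m_k}$.
\end{proof}

We have no control over the Lipschitz constants of $\Phi$ and $\Phi^{-1}$.
A rescaling yields estimates which do not depend on $N$, $\nu$ or $r$.

\begin{prop}\label{block}
For every $r\in\NN$ there is a uniform homeomorphism $h:\RR^N\to\RR^N$ such that, for $x\in\RR^N$, $1\leq k\leq r$ and $0<t\leq\frac12$:
\begin{enumerate}[(i)]
\item if $\nu(\{i:|x_i|>t\})\leq\eps_{k+1}$, then $|h(x)_i|\leq2t$ for all $i>m_k$;
\item if $|h(x)_i|\leq t$ for all $i>m_k$, then $\nu(\{i:|x_i|>2t\})\leq\eps_{k-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\Phi$ from Lemma \ref{flat}, and $M\in\NN$ such that $\Phi$ and $\Phi^{-1}$ are $2^M$-Lipschitz.
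Let $\rho_k(y)$ be the distance from $y$ to $\RR^{m_k}$; it is the least $t\geq0$ with $|y_i|\leq t$ for all $i>m_k$.
Lemma \ref{flat} gives, for $z\in\RR^N$,
\begin{equation}\label{lip}
\rho_k(\Phi(z))\leq2^Md_{\eps_{k+1}}(z),\qquad d_{\eps_{k-1}}(z)\leq2^M\rho_k(\Phi(z)).
\end{equation}

Put $\psi(s)=\sgn(s)|s|^M$ for $|s|\leq1$, and $\psi(s)=s$ for $|s|\geq1$.
This is an odd increasing uniform homeomorphism of $\RR$, and $2^M\psi(t)=\psi(2t)$ for $0<t\leq\frac12$.
Let $\psi$ act on $\RR^N$ coordinatewise. By \eqref{distance} and the description of $\rho_k$,
$$d_\eps(\psi(x))=\psi(d_\eps(x)),\qquad\rho_k(\psi(y))=\psi(\rho_k(y)).$$
The map $h=\psi^{-1}\circ\Phi\circ\psi$ is a uniform homeomorphism of $\RR^N$. For $z=\psi(x)$, the inequalities \eqref{lip} read
$$\psi\big(\rho_k(h(x))\big)\leq2^M\psi\big(d_{\eps_{k+1}}(x)\big),\qquad
\psi\big(d_{\eps_{k-1}}(x)\big)\leq2^M\psi\big(\rho_k(h(x))\big).$$
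So $d_{\eps_{k+1}}(x)\leq t$ implies $\rho_k(h(x))\leq2t$, and $\rho_k(h(x))\leq t$ implies $d_{\eps_{k-1}}(x)\leq2t$.
In view of \eqref{distance}, these are (i) and (ii).
\end{proof}

Let $\mathscr{J}$ be a proper ideal on a countable set $I$ which contains all finite subsets of $I$.
By $X(\mathscr{J})$ we mean the space $I\cup\{\infty\}$ in which the points of $I$ are isolated and the neighborhoods of $\infty$ are the complements of members of $\mathscr{J}$. Put
$$c(\mathscr{J})=\{x\in\RR^I:\{p\in I:|x(p)|>t\}\in\mathscr{J}\mbox{ for all }t>0\}.$$
Subtracting the value at $\infty$, we see that $C_p(X(\mathscr{J}))$ is linearly homeomorphic to $\RR\times c(\mathscr{J})$.
The ideal $\mathscr{J}$ is \textit{tall} if each infinite subset of $I$ contains an infinite member of $\mathscr{J}$.
Members of $\mathscr{J}$ are clopen and discrete in $X(\mathscr{J})$, so for a tall ideal this space has no infinite bounded subsets.
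Below, the spaces $c_0$ and $c_0(Q)$, for a set $Q$, carry the pointwise topology.

\begin{prop}\label{submeasures}
Let $I$ be the union of pairwise disjoint finite sets $I_n$, $n\in\NN$, and let $\nu_n$ be a submeasure on $I_n$.
Assume that $\nu_n(I_n)\geq1$ for all $n$ and that $\delta_n=\max\{\nu_n(\{p\}):p\in I_n\}$ tends to $0$. Then the ideal
$$\mathscr{J}=\{A\subseteq I:\lim_n\nu_n(A\cap I_n)=0\}$$
is tall, and $X(\mathscr{J})$ is $u$-equivalent to $\NN\times(\omega+1)$.
\end{prop}

\begin{proof}
A set meeting each $I_n$ in at most one point belongs to $\mathscr{J}$, so $\mathscr{J}$ is tall.

We may assume that $I_n=\{n\}\times\{1,\ldots,N_n\}$, and we identify $\RR^I$ with $\prod_n\RR^{N_n}$.
Let $m_k^n$ be the numbers $m_k$ associated with $\nu_n$, and let $h_n$ be given by Proposition \ref{block} for $\nu_n$ and $r=n$.
The product $H$ of the maps $h_n$ is a uniform homeomorphism of $\RR^I$. The sets
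$$Q_0=\emptyset,\qquad Q_k=\{(n,i)\in I:i>m_k^n\}\quad(k\geq1)$$
increase with $k$. We claim that
\begin{equation}\label{image}
H(c(\mathscr{J}))=\{y\in\RR^I:y|_{Q_k}\in c_0(Q_k)\mbox{ for all }k\geq1\}.
\end{equation}
Let $y=H(x)$, and fix $k\geq1$ and $0<t\leq\frac12$.
If $x\in c(\mathscr{J})$, then for all large $n$ the $n$-th component of $x$ satisfies the hypothesis of Proposition \ref{block}(i).
Hence $|y|\leq2t$ at all but finitely many points of $Q_k$.
Conversely, if $y$ belongs to the right-hand side of \eqref{image}, then Proposition \ref{block}(ii) shows that
$$\nu_n(\{p\in I_n:|x(p)|>2t\})\leq\eps_{k-1}$$
for all large $n$. As $k$ and $t$ were arbitrary, \eqref{image} follows.

Each of the sets $Q_k\setminus Q_{k-1}$ is infinite.
Indeed, let $B\subseteq I_n$ satisfy $|B|=m_k^n$ and $\nu_n(B)\leq2\eps_k$. Then $B\neq I_n$, because $2\eps_k<1$.
For $k=1$ this shows that $Q_1$ meets every $I_n$.
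If $k\geq2$ and $n$ is so large that $2\eps_k+\delta_n\leq2\eps_{k-1}$, then adding one point to $B$ we get $m_{k-1}^n>m_k^n$, so $Q_k\setminus Q_{k-1}$ meets $I_n$.

The right-hand side of \eqref{image} is the product
$$\RR^{I\setminus\bigcup_kQ_k}\times\prod_{k\geq1}c_0(Q_k\setminus Q_{k-1}).$$
Since $\RR\times c_0$ is linearly homeomorphic to $c_0$, this product is linearly homeomorphic to $c_0^{\NN}$, and so is its product with $\RR$.
Thus $C_p(X(\mathscr{J}))$ is uniformly homeomorphic to $c_0^{\NN}$, which is linearly homeomorphic to $C_p(\omega+1)^{\NN}=C_p(\NN\times(\omega+1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
(a) Apply Proposition \ref{submeasures} to the sets $I_n=\NN\cap[2^{n-1},2^n)$ with their normalized counting measures.
Then $\mathscr{J}$ is the ideal of sets of density zero and $X(\mathscr{J})=D$.

(b) Let $I_n=\{n\}\times\{1,\ldots,8^n\}$ and $I=\bigcup_nI_n$. Consider the ideals
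\begin{align*}
\mathscr{J}&=\{A\subseteq I:\sup_n|A\cap I_n|<\infty\},\\
\mathscr{J}'&=\{A\subseteq I:A\subseteq\NN\times\{1,\ldots,m\}\mbox{ for some }m\}.
\end{align*}
The ideal $\mathscr{J}$ is tall. The space $X(\mathscr{J}')$ is homeomorphic to the metric fan, since $\{n:(n,i)\in I\}$ is infinite for each $i$.

Let $h_n$ be given by Proposition \ref{block} for $N=8^n$, $\nu(B)=8^{-n}|B|$ and $r=n$.
For $j\in\NN$, $0<t\leq\frac12$ and $x\in\RR^{8^n}$ we have:
\begin{itemize}
\item if $|\{i:|x_i|>t\}|\leq8^{j-1}$, then $|h_n(x)_i|\leq2t$ for all $i>2\cdot8^j$;
\item if $|h_n(x)_i|\leq t$ for all $i>2\cdot8^j$, then $|\{i:|x_i|>2t\}|\leq8^{j+1}$.
\end{itemize}
For $n>j$ this is Proposition \ref{block} with $k=n-j$, and for $n\leq j$ both conclusions are trivial.
None of the bounds depends on $n$, so the product of the maps $h_n$ takes $c(\mathscr{J})$ onto $c(\mathscr{J}')$.
Hence $X(\mathscr{J})$ and $X(\mathscr{J}')$ are $u$-equivalent.
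\end{proof}

We turn to Theorem \ref{absorption}.
Fix a space $Y$ and a continuous map $q$ of $Y$ into a countable space $Z$, such that bounded subsets of $Y$ meet the fibers of $q$ in finite sets.
Adding isolated points to $Z$ if necessary, we can enumerate $Z=\{z_n:n\in\NN\}$ without repetitions. Put $Y_n=q^{-1}(z_n)$.
Since $Z$ is zero-dimensional, there are clopen sets $V_n\subseteq Y$ with
\begin{equation}\label{clopen}
Y_n\subseteq V_n\subseteq\bigcup_{j\geq n}Y_j.
\end{equation}

Let $\mathscr{D}_n$ be the partition of $[0,1)$ into the $2^n$ half-open dyadic intervals of length $2^{-n}$.
Let $S$ be the linear span of the characteristic functions $\chi_J$, $J\in\bigcup_n\mathscr{D}_n$, with the metric of convergence in measure,
$$\varrho(u,v)=\int_0^1\min\{|u(s)-v(s)|,1\}\,ds.$$
Consider the set
$$W=\bigcup_{n\in\NN}(Y_n\times\mathscr{D}_n)$$
and the projection $\pi:W\to Y$, whose fibers are finite. To a function $f:W\to\RR$ we assign the map $\widehat{f}:Y\to S$ given by
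$$\widehat{f}(y)=\sum_{J\in\mathscr{D}_n}f(y,J)\chi_J\qquad\mbox{for }y\in Y_n.$$
Let $\mathscr{F}$ be the linear space of those $f$ for which $\widehat{f}$ is continuous.
We give $W$ the weakest topology in which all members of $\mathscr{F}$ are continuous.

\begin{lemma}\label{W}
The space $W$ is Tychonoff, the map $\pi$ is continuous, and $C_p(W)=\mathscr{F}$ as sets. Every bounded subset of $W$ is finite.
\end{lemma}

\begin{proof}
If $g\in C_p(Y)$, then $g\circ\pi\in\mathscr{F}$. Hence $\pi$ is continuous and $\mathscr{F}$ separates points lying in different fibers of $\pi$.
For $J\in\mathscr{D}_n$ there is, by \eqref{clopen}, a function $f_{n,J}:W\to\{0,1\}$ such that $\widehat{f_{n,J}}(y)=\chi_J$ for $y\in V_n$ and $\widehat{f_{n,J}}(y)=0$ for $y\notin V_n$.
These functions belong to $\mathscr{F}$ and separate the points of each fiber. So $W$ embeds in $\RR^{\mathscr{F}}$ and is Tychonoff.

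Let $f\in C_p(W)$. We check that $\widehat{f}$ is continuous at a given point $y\in Y_n$.
Fix $\eps>0$. As $\mathscr{D}_n$ is finite, there are $f_1,\ldots,f_k\in\mathscr{F}$ and $\delta>0$ such that, for all $w\in W$ and $J\in\mathscr{D}_n$,
$$\max_{i\leq k}|f_i(w)-f_i(y,J)|<\delta\quad\mbox{implies}\quad|f(w)-f(y,J)|<\eps.$$
Given $y'\in Y$ and $s\in[0,1)$, apply this to $w=(y',J')$ and $J$, where both $J'$ and $J$ contain $s$. We obtain
$$\{s:|\widehat{f}(y')(s)-\widehat{f}(y)(s)|\geq\eps\}\subseteq\bigcup_{i\leq k}\{s:|\widehat{f_i}(y')(s)-\widehat{f_i}(y)(s)|\geq\delta\}.$$
The measure of the right-hand side tends to $0$ as $y'\to y$. Hence $f\in\mathscr{F}$.

Finally, let $B\subseteq W$ be bounded. Suppose that $B$ contains a point $(y_n,J_n)\in Y_n\times\mathscr{D}_n$ for each $n$ in an infinite set $G\subseteq\NN$, and put
$$f=\sum_{n\in G}nf_{n,J_n}.$$
By \eqref{clopen}, only finitely many terms are nonzero at any point of $W$.
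If $f_k$ is the sum of the terms with $n\leq k$, then $\widehat{f}(y)-\widehat{f_k}(y)$ vanishes outside the union of the intervals $J_n$ with $n>k$.
So $\varrho(\widehat{f}(y),\widehat{f_k}(y))\leq2^{-k}$ for all $y\in Y$, and $\widehat{f}$ is a uniform limit of continuous maps.
Thus $f$ is continuous. But $f(y_n,J_n)\geq n$ for $n\in G$, which is impossible since $B$ is bounded.

It follows that $\pi(B)$ meets only finitely many of the sets $Y_n$.
Being bounded in $Y$, it meets each of them in a finite set. Therefore $\pi(B)$ is finite, and so is $B$.
\end{proof}

For $u\in S$, the function
$$c\mapsto\int_0^1\arctan(u(s)-c)\,ds$$
is continuous and strictly decreasing on $\RR$, and it takes values of both signs. Let $\theta(u)$ be its only zero.

\begin{lemma}\label{mean}
The function $\theta:(S,\varrho)\to\RR$ is continuous. Moreover, for $u,v\in S$ and $c\in\RR$,
$$\theta(u+c)=\theta(u)+c\qquad\mbox{and}\qquad|\theta(u)-\theta(v)|\leq\sup_s|u(s)-v(s)|.$$
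\end{lemma}

\begin{proof}
The equality is immediate, and so is the fact that $u\leq v$ implies $\theta(u)\leq\theta(v)$. Together they give the inequality.
Since $|\arctan a-\arctan b|\leq4\min\{|a-b|,1\}$, for fixed $c$ the integral above is a $\varrho$-continuous function of $u$.
It is positive exactly when $\theta(u)>c$ and negative exactly when $\theta(u)<c$. So the sets $\{\theta>c\}$ and $\{\theta<c\}$ are open.
\end{proof}

The splitting in the next proof is of the type used by Aharoni and Lindenstrauss \cite{AL} for Banach spaces.

\begin{proof}[Proof of Theorem \ref{absorption}]
By Lemmas \ref{W} and \ref{mean}, the formula $T(f)=\theta\circ\widehat{f}$ defines a map $T:C_p(W)\to C_p(Y)$. It is uniformly continuous, because
$$|T(f)(y)-T(f')(y)|\leq\max\{|f(w)-f'(w)|:w\in\pi^{-1}(y)\},$$
and it satisfies $T(f+g\circ\pi)=T(f)+g$ for $g\in C_p(Y)$. Put $E=T^{-1}(0)$. The maps
$$f\mapsto\big(T(f),\,f-T(f)\circ\pi\big)\qquad\mbox{and}\qquad(g,e)\mapsto g\circ\pi+e$$
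are mutually inverse uniformly continuous maps between $C_p(W)$ and $C_p(Y)\times E$.

Let $X=\NN\times W$. Both projections of a bounded subset of $X$ are bounded, hence finite, so $X$ has no infinite bounded subsets.
If $Y$ is countable, so is $X$. Writing $\approx$ for ``uniformly homeomorphic'', we have
\begin{align*}
C_p(X)=C_p(W)^{\NN}&\approx C_p(Y)^{\NN}\times E^{\NN}\approx C_p(Y)^{\NN}\times E^{\NN}\times C_p(Y)\\
&\approx C_p(X)\times C_p(Y)=C_p(X\oplus Y).
\end{align*}
For a countable space $Y$ the hypothesis of the theorem is witnessed by the identity map.
\end{proof}

We can now answer the questions from \cite{GKM}. Let $\varphi:C_p(X)\to C_p(Y)$ be a uniformly continuous surjection.
The \textit{Gul'ko support} of $y\in Y$ is the smallest finite set $K(y)\subseteq X$ for which the number
$$a(y)=\sup\{|\varphi(f)(y)-\varphi(g)(y)|:f,g\in C_p(X),\ |f-g|<1\mbox{ on }K(y)\}$$
is finite (see \cite{G2} and \cite[Section 3]{GKM}).
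It was asked whether $K(A)=\bigcup_{y\in A}K(y)$ must be bounded if $A\subseteq Y$ is bounded, or at least if $A$ is a convergent sequence.
The proof below is the usual comparison of the supports of $\varphi$ and $\varphi^{-1}$ (cf. \cite[Lemma 2.10]{Kr}).

\begin{cor}\label{supports}
Let $Y=\NN\times(\omega+1)$. There exists a uniform homeomorphism $\varphi:C_p(D)\to C_p(Y)$.
For every such $\varphi$ and every infinite set $A\subseteq Y$, in particular for every nontrivial convergent sequence, the set $K(A)$ is not bounded.
\end{cor}

\begin{proof}
Theorem \ref{density}(a) provides $\varphi$, and shows that it is enough to prove that $K(A)$ is infinite.
Suppose that it is finite. Denote by $K'(x)$ and $a'(x)$ the supports and the constants associated with $\varphi^{-1}$.
The set $F=\bigcup_{x\in K(A)}K'(x)$ is finite, so we can choose $y\in A\setminus F$ and $g\in C_p(Y)$ with $g(y)=1$ and $g=0$ on $F$.
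Let $f_n=\varphi^{-1}(ng)$ for $n\geq0$. Then $|f_n(x)-f_0(x)|\leq a'(x)$ for all $n$ and all $x\in K(A)$.
Hence there is an infinite set $G\subseteq\NN$ such that $|f_n-f_m|<1$ on $K(A)$ for $n,m\in G$.
For all such $n,m$ we get
$$|n-m|=|\varphi(f_n)(y)-\varphi(f_m)(y)|\leq a(y),$$
which is absurd.
\end{proof}

It remains to put the examples together.

\begin{proof}[Proof of Theorem \ref{main}]
A space with no infinite bounded subsets is a $\mu$-space.
If it is also countable, then the family of its finite subsets shows that it is hemicompact and an $\aleph_0$-space.

The metric fan is first countable and not locally compact, so it is not hemicompact. Thus Theorem \ref{density}(b) settles the case of hemicompact spaces.
The space $\NN\times(\omega+1)$ is a metrizable $k_\omega$-space, whereas $D$ is not a $k$-space, since it is not discrete and its compact subsets are finite.
Thus Theorem \ref{density}(a) settles the case of $k_\omega$-spaces.

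The remaining two classes are closed under taking clopen subspaces.
By Theorem \ref{absorption}, the following two claims will therefore complete the proof. The spaces used in them are standard.

\begin{claim}
There is a countable space $Y$ which is not an $\aleph_0$-space.
\end{claim}
\begin{proof}
For $b\in2^\omega$ let $[b]\subseteq2^{<\omega}$ be the set of initial segments of $b$.
Let $Y=X(\mathscr{J})$, where $\mathscr{J}$ is the ideal on $2^{<\omega}$ generated by the sets $[b]$.
Let $C_b$ consist of $\infty$ and of all sequences $(b_0,\ldots,b_{n-1},1-b_n)$, $n\geq0$.
This set is disjoint from $[b]$ and meets $[b']$ in exactly one point for each $b'\neq b$. In particular, it is compact.
If a family $\mathscr{N}$ is as in the definition of an $\aleph_0$-space, then for each $b$ it contains a set $N_b$ with $C_b\subseteq N_b\subseteq Y\setminus[b]$.
For $b'\neq b$ the set $N_b$ meets $[b']$ while $N_{b'}$ does not. Hence $\mathscr{N}$ cannot be countable.
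\end{proof}

\begin{claim}
There is a space $Y$ which satisfies the hypothesis of Theorem \ref{absorption} and is not a $\mu$-space.
\end{claim}
\begin{proof}
Let $L=\omega_1\cup\{\infty\}$, where the points of $\omega_1$ are isolated and the neighborhoods of $\infty$ are the complements of countable subsets of $\omega_1$.
Countable subsets of $\omega_1$ are clopen and discrete in $L$, so all bounded subsets of $L$ are finite. Put
$$Y=\big(L\times(\omega+1)\big)\setminus\{(\infty,\omega)\}$$
and let $q:Y\to\omega+1$ be the projection.
A bounded subset of $Y$ contained in a fiber of $q$ projects injectively onto a bounded subset of $L$, so it is finite.

The set $A=\{\infty\}\times\omega$ is infinite, closed and discrete in $Y$. We check that it is bounded.
Let $f\in C_p(Y)$. For each $n<\omega$ we have $f(\alpha,n)=f(\infty,n)$ for all but countably many $\alpha<\omega_1$.
Choose one $\alpha$ for which this holds for all $n$. Then $f(\infty,n)=f(\alpha,n)\to f(\alpha,\omega)$, so $f(A)$ is bounded.
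\end{proof}

In both cases Theorem \ref{absorption} yields a space $X\in\mathscr{P}$ which is $u$-equivalent to the space $X\oplus Y\notin\mathscr{P}$, and in the first case both are countable.
\end{proof}

\begin{rem}
By a theorem of Buchwalter and Schmets \cite{BS}, $C_p(X)$ is barrelled if and only if all bounded subsets of $X$ are finite.
So Theorem \ref{density}(a) shows that a barrelled $C_p$-space can be uniformly homeomorphic to one that is not barrelled.
It also shows that the function spaces of $u$-equivalent countable spaces need not be homeomorphic in the compact-open topology.
Indeed, for $\NN\times(\omega+1)$ this topology is completely metrizable.
For $D$ it coincides with the pointwise one, and $C_p(D)$, being a proper dense linear subspace of $\RR^D$, is not completely metrizable.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AL} I. Aharoni and J. Lindenstrauss, \textit{Uniform equivalence between Banach spaces}, Bull. Amer. Math. Soc., 84 (1978), pp. 281--283.

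\bibitem{Ar} A. V. Arhangel'skii, \textit{On linear homeomorphisms of function spaces}, Soviet Math. Dokl., 25 (1982), pp. 852--855.

\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \textit{Geometric Nonlinear Functional Analysis, Vol. 1}, Amer. Math. Soc., Providence, RI, 2000.

\bibitem{BS} H. Buchwalter and J. Schmets, \textit{Sur quelques propri\'et\'es de l'espace $C_s(T)$}, J. Math. Pures Appl., 52 (1973), pp. 337--352.

\bibitem{DMM} T. Dobrowolski, W. Marciszewski and J. Mogilski, \textit{On topological classification of function spaces $C_p(X)$ of low Borel complexity}, Trans. Amer. Math. Soc., 328 (1991), pp. 307--324.

\bibitem{FR} S. Foucart and H. Rauhut, \textit{A Mathematical Introduction to Compressive Sensing}, Birkh\"auser, New York, 2013.

\bibitem{GKM} R. G\'orak, M. Krupski and W. Marciszewski, \textit{On uniformly continuous maps between function spaces}, Fund. Math., 246 (2019), pp. 257--274. Numbering as in arXiv:1710.10510.

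\bibitem{G1} S. P. Gul'ko, \textit{The space $C_p(X)$ for countable infinite compact $X$ is uniformly homeomorphic to $c_0$}, Bull. Polish Acad. Sci. Math., 36 (1988), pp. 391--396.

\bibitem{G2} S. P. Gul'ko, \textit{On uniform homeomorphisms of spaces of continuous functions}, Proc. Steklov Inst. Math., 193 (1993), pp. 87--93.

\bibitem{Hu} P. J. Huber, \textit{Robust estimation of a location parameter}, Ann. Math. Statist., 35 (1964), pp. 73--101.

\bibitem{Kr} M. Krupski, \textit{On $\kappa$-pseudocompactess and uniform homeomorphisms of function spaces}, arXiv:2211.13266.

\bibitem{LV} A. Leiderman and V. Valov, \textit{On densely defined linear continuous operators between function spaces}, arXiv:2609.37271.

\bibitem{MS} W. Marciszewski and D. Sobota, \textit{The Josefson--Nissenzweig theorem and filters on $\omega$}, arXiv:2204.01557.

\bibitem{MN} R. A. McCoy and I. Ntantu, \textit{Topological Properties of Spaces of Continuous Functions}, Lecture Notes in Math. 1315, Springer, Berlin, 1988.

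\bibitem{Mi} E. Michael, \textit{$\aleph_0$-spaces}, J. Math. Mech., 15 (1966), pp. 983--1002.

\bibitem{Tk} V. V. Tkachuk, \textit{A $C_p$-Theory Problem Book. Functional Equivalencies}, Springer, Cham, 2016.

\bibitem{U} V. V. Uspenski\u{\i}, \textit{A characterization of compactness in terms of the uniform structure in a space of functions}, Russian Math. Surveys, 37 (1982), pp. 143--144.

\end{thebibliography}

\end{document}
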